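\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Varying Characteristic Exponents]
{A Pointwise Approach to\\ Uniformly Degenerate Elliptic Equations\\ with Varying Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Han and Xie which decompose solutions
of uniformly degenerate elliptic equations with varying characteristic exponents
into regular and singular parts. Solutions are expanded at each boundary point by
freezing the coefficients, and the expansions are joined by a partition of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Elliptic operators whose principal part vanishes like the square of the distance to
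the boundary arise in the study of complete K\"ahler-Einstein metrics \cite{LM},
minimal graphs in the hyperbolic space \cite{Lin}, and conformally compact Einstein
metrics \cite{GL}. In general, solutions are regular up to the boundary only to an
order fixed by the operator, its positive characteristic exponent. Past this order,
one looks for expansions with explicit singular terms. For constant exponents, these
go back to Lee and Melrose \cite{LM} and Mazzeo \cite{Mazzeo}. Varying exponents were
studied in Sobolev spaces, for operators with smooth coefficients, by Schulze and
Volpato \cite{SV} and by Krainer and Mendoza \cite{KM}, among others. In H\"older
spaces, Han and Xie \cite{HX} allowed the exponent to vary between two consecutive
integers and decomposed solutions into a regular part and a sum of regular functions
multiplied by explicit singular factors. In this paper, we give a simpler proof of
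their two main results, Theorems 3.2 and 3.3 in \cite{HX}.

Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$-domain with inner unit normal $\nu$.
Fix a defining function $\rho\in C^1(\bar\Omega)$, so that $\rho>0$ in $\Omega$, and
$\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$. We study the equation
\begin{equation}\label{eq-main}
Lu:=\rho^2a_{ij}\partial_{ij}u+\rho b_i\partial_iu+cu=f,
\end{equation}
where $(a_{ij})$ is symmetric with eigenvalues at least $\lambda>0$.
The {\it characteristic polynomial} of $L$ is
$$P(\mu)=\mu(\mu-1)a_{ij}\nu_i\nu_j+\mu b_i\nu_i+c\quad\text{on }\partial\Omega.$$
Wherever $c<0$, it has two roots $\underline m<0<\overline m$,
the {\it characteristic exponents}.

The proof in \cite{HX}, the only one known to us, starts from the boundary regularity
theory of \cite{HX2}. It treats \eqref{eq-main} as an ODE in the normal variable and
follows the mixed derivatives of every remainder through the solution formula.
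This requires spaces with two H\"older indices, nine lemmas on singular integrals and
singular factors, and two separate inductions, according to whether the H\"older index
is above or below the fractional part of $\overline m$.

We work instead at one boundary point at a time. There, the expansion of a solution
lies in a finite-dimensional space. It is found by solving triangular linear systems,
and its remainder needs only a bound in the maximum norm. Tangential derivatives and
the ODE are used only for homogeneous equations with constant $a_{ij},b_i,c$.
The regularity of the factors in the decomposition then follows by comparing the
expansions at nearby points. One argument covers both ranges of the H\"older index.
We use no result from \cite{HX} or \cite{HX2}; the three classical facts that we quote
are stated in Section \ref{sec-flat}.

The techniques have well-known sources. Pointwise Schauder estimates are found in
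Caffarelli \cite{Caffarelli} and in Han \cite{Han}, where the order of approximation is
raised step by step with the frozen operator. The dyadic comparison in
Theorem \ref{thm-frozen} follows Wang \cite{Wang}. Pointwise expansions with singular
terms were used by De Silva and Savin \cite{DS} in slit domains, by Gui and Yin \cite{GY}
on singular spaces, and by Kim, Lee, and Yun \cite{KLY} for degenerate parabolic
equations. The ODE in Lemma \ref{lem-homogeneous} is the simplest instance of the method
of \cite{Lin,HX}. A negative power of the distance is used with the maximum principle
in \cite{HX2}, as is a variant of Lemma \ref{lem-holder}. We join the expansions by
Whitney's construction \cite[Chapter VI]{Stein}, and we reach the smooth case by Borel's
summation, as in \cite{HX}.

The theorems are stated in Section \ref{sec-results}, and the boundary is flattened in
Section \ref{sec-flat}. Section \ref{sec-frozen} treats frozen coefficients, and
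Section \ref{sec-point} gives the expansion at a point. The two theorems are proved in
Sections \ref{sec-finite} and \ref{sec-smooth}. Section \ref{sec-appendix} contains two
calculus lemmas.

\section{Decompositions with Varying Exponents}\label{sec-results}

We begin with an example which shows how logarithms enter.

\begin{example}
For $(x',t)\in\mathbb R^{n-1}\times(0,\infty)$ and a smooth function $m=m(x')>1$,
the operator $L=t^2\Delta-m(m-1)$ has the exponents $1-m$ and $m$. With $\ell=t\log t$,
$$Lt^m=t^m\big(|\nabla m|^2\ell^2+\Delta m\,t\ell\big).$$
The logarithm occurs only through $\ell$. We will treat $\ell$ as one more
polynomial variable.
\end{example}

Fix $x_0\in\partial\Omega$ and $R>0$, and set $\Gamma=\partial\Omega\cap B_R(x_0)$.
Throughout the paper, we assume that, for some integer $N\ge0$,
\begin{equation}\label{eq-exponents}
\underline m<0<\overline m=N+\gamma,\quad 0<\gamma<1\quad\text{on }\Gamma.
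\end{equation}
Regularity in $\bar\Omega\cap B_R(x_0)$ means regularity on its compact subsets.
To give a meaning to $\rho^\gamma$, we extend $\gamma$, and with it
$\overline m=N+\gamma$, to $\bar\Omega\cap B_R(x_0)$. Any extension as regular as the
coefficients is allowed. For example, we may replace $\nu$ by $\nabla\rho$ in $P$ near
$\Gamma$ and use a cutoff function. The norms of this extension are bounded in terms of
the other data.

Let $k\ge0$ be an integer and $\alpha\in(0,1)$, with either $\gamma<\alpha$ on $\Gamma$
or $\alpha<\gamma$ on $\Gamma$. Define an integer $k_*$ and a function $\epsilon_*$ by
$$k+\alpha-\gamma=k_*+\epsilon_*,\quad 0<\epsilon_*<1\quad\text{on }\Gamma.$$
Thus, $k_*=k$ in the first case and $k_*=k-1$ in the second.

\begin{theorem}\label{thm-finite}
Assume \eqref{eq-exponents}, and let $k$ and $\alpha$ be as above, with
$k+\alpha>\overline m$ on $\Gamma$. Suppose that $\Gamma$ is $C^{k+2,\alpha}$,
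$\rho\in C^{k+2,\alpha}(\bar\Omega\cap B_R(x_0))$, and
$a_{ij},b_i,c,f,\gamma\in C^{k,\alpha}(\bar\Omega\cap B_R(x_0))$.
Let $u$ be a bounded $C^2$-solution of \eqref{eq-main} in $\Omega\cap B_R(x_0)$. Then,
\begin{equation}\label{eq-decomposition}
u=v+\sum_{j=0}^{k_*-N}w_j\rho^\gamma(\log\rho)^j\quad\text{in }\Omega\cap B_R(x_0),
\end{equation}
where $v\in C^{k,\alpha}(\bar\Omega\cap B_R(x_0))$,
$w_j\in C^{k_*,\epsilon}(\bar\Omega\cap B_R(x_0))$ for every constant $\epsilon$ with
$0<\epsilon<\epsilon_*$ on $\Gamma$, and $\partial_\nu^iw_j=0$ on $\Gamma$ for
$0\le i<N+j$. Moreover,
\begin{align*}
&|v|_{C^{k,\alpha}(\bar\Omega\cap B_{R/2}(x_0))}
+\sum_{j=0}^{k_*-N}|w_j|_{C^{k_*,\epsilon}(\bar\Omega\cap B_{R/2}(x_0))}\\
&\qquad\le C\big\{|u|_{L^\infty(\Omega\cap B_R(x_0))}
+|f|_{C^{k,\alpha}(\bar\Omega\cap B_R(x_0))}\big\},
\end{align*}
where $C$ depends only on $n$, $\lambda$, $k$, $\alpha$, $\epsilon$, $\underline m$,
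$\overline m$, $\Omega\cap B_R(x_0)$, $\rho$, and the $C^{k,\alpha}$-norms of
$a_{ij},b_i,c,\gamma$ in $\bar\Omega\cap B_{3R/4}(x_0)$.
If $\partial_\nu^Nw_0=0$ on $\Gamma$, then $u\in C^{k,\alpha}(\bar\Omega\cap B_R(x_0))$.
\end{theorem}

The function $\rho$ enters $C$ only through its $C^{k+2,\alpha}$-norm and, as in any
interior estimate for $L$, its lower bounds away from the boundary.

\begin{theorem}\label{thm-smooth}
Assume \eqref{eq-exponents}. Suppose that $\Gamma$ is smooth and
$\rho,a_{ij},b_i,c,f,\gamma\in C^\infty(\bar\Omega\cap B_R(x_0))$.
Let $u$ be a bounded $C^2$-solution of \eqref{eq-main} in $\Omega\cap B_R(x_0)$.
Then, there are $v,w_0,w_1,\dots\in C^\infty(\bar\Omega\cap B_R(x_0))$ such that
$$u=v+\sum_{j=0}^\infty w_j\rho^{\overline m+j}(\log\rho)^j,$$
and, for every integer $k\ge N$,
$$D^k\Big[u-\sum_{j=0}^{k-N}w_j\rho^{\overline m+j}(\log\rho)^j\Big]
=D^kv+\sum_{j=k-N+1}^\infty D^k\big[w_j\rho^{\overline m+j}(\log\rho)^j\big].$$
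Both series converge absolutely and uniformly in $\bar\Omega\cap B_r(x_0)$ for every
$r<R$. If $w_0=0$ on $\Gamma$, then $u\in C^\infty(\bar\Omega\cap B_R(x_0))$.
\end{theorem}

These statements contain Theorems 3.2 and 3.3 in \cite{HX}. The hypotheses of
Theorem \ref{thm-finite} are somewhat weaker. In \cite{HX}, the coefficients are
$C^{k+1,\alpha}$, there is a condition on $\rho\nabla^{k+3}\rho$, and $N\ge1$ is required
if $\gamma<\alpha$. We do not discuss the case of a constant integer exponent,
for which \cite{HX} states separate results.

\section{Reduction to a Flat Boundary}\label{sec-flat}

In Sections \ref{sec-flat}--\ref{sec-finite}, the hypotheses of
Theorem \ref{thm-finite} are in force. Write $C^\tau$ for $C^{[\tau],\tau-[\tau]}$, and set
$$s=k+\alpha,\quad m=N+\gamma,\quad J=k_*-N.$$
Then, $0\le J\le k$ and
\begin{equation}\label{eq-J}
m+J<s<m+J+1\quad\text{on }\Gamma.
\end{equation}

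Near a point of $\Gamma$, take as coordinates $x=(x',t)$ the projection $x'$ to the
tangent plane at this point and $t=x_n=\rho$. This change of variables is $C^{s+2}$.
In a half-ball $B_\delta^+=\{|x|<\delta,\ t>0\}$, it gives
$$L=t^2a_{ij}\partial_{ij}+tb_i\partial_i+c,$$
with new elliptic coefficients in $C^s$ and the same characteristic polynomial,
now equal to $\mu(\mu-1)a_{nn}+\mu b_n+c$. We normalize
$|u|_{L^\infty}+|f|_{C^s}\le1$ in this half-ball. With $X_i=t\partial_i$, we have
$t^2\partial_{ij}=X_iX_j-\delta_{in}X_j$.

Constants $C$ depend only on the data listed in Theorem \ref{thm-finite}, taken on the
chart, and on the auxiliary exponents in use. They are uniform as the origin moves in a
compact part of the boundary, since $c$ and the distances of $m$ and $s-m$ to $\mathbb Z$
stay away from zero there. A polynomial is {\it controlled} if its degree and
coefficients are bounded by such a constant.

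For $z=(y,r)$ with $r>0$, set
$$W_z=B_{r/2}(z),\qquad\|g\|_{\tau,z}=|g(z+r\,\cdot)|_{C^\tau(\bar B_{1/2})}.$$
Then, $\|gh\|_{\tau,z}\le C\|g\|_{\tau,z}\|h\|_{\tau,z}$. We write $g=O_\tau(|x|^\sigma)$ if
$\|g\|_{\tau,z}\le C|z|^\sigma$ for all $z\in B^+_{1/C}$. For $\tau=0$, this is the usual
bound $g=O(|x|^\sigma)$. If $|g|_{C^s}\le C$ and $\tilde g$ denotes the Taylor polynomial
of $g$ of degree $k$ at the origin, then
\begin{equation}\label{eq-taylor}
g-\tilde g=O_s(|x|^s).
\end{equation}

We quote three classical facts.

(a) {\it The interior Schauder estimate} \cite[Theorem 6.17 and Problem 6.1]{GT}.
If $\mathcal L$ is uniformly elliptic with $C^s$-coefficients in a ball and $g$ is $C^2$
there, then the $C^{s+2}$-norm of $g$ in a smaller concentric ball is at most
$C(|g|_{L^\infty}+|\mathcal Lg|_{C^s})$. After we rescale $B_{3r/4}(z)$ to unit size,
$L$ is such an operator, uniformly in $z$. Hence, for $\sigma\in\mathbb R$,
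\begin{equation}\label{eq-schauder}
g=O(|x|^\sigma),\ Lg=O_s(|x|^\sigma)\quad\Longrightarrow\quad g=O_{s+2}(|x|^\sigma).
\end{equation}

(b) {\it The Dirichlet problem} \cite[Theorem 6.13]{GT}.
Let $D$ be a bounded convex domain and $\mathcal L$ be uniformly elliptic, with
coefficients smooth in $\bar D$ and a nonpositive zeroth-order coefficient. Then,
$\mathcal Lh=0$ has a solution in $C(\bar D)\cap C^2(D)$ with any given continuous
boundary values.

(c) {\it Whitney's partition of unity} \cite[Chapter VI, \S1]{Stein}.
There is a smooth partition of unity $\{\psi_\iota\}$ on $\{t>0\}$ such that each
$\psi_\iota$ is supported in a ball $W_{z_\iota}$, each $W_z$ meets at most $C$ of the
supports, and $\|\psi_\iota\|_{s,z}\le C$ for all $\iota$ and $z$.

\section{Frozen Coefficients}\label{sec-frozen}

Let $L_0$ be the operator obtained by evaluating $a_{ij},b_i,c$ at the origin. It commutes
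with dilations and tangential translations. In this section and the next, $P$ is its
characteristic polynomial, with roots $\underline\mu<0<\mu=m(0)$. We have
\begin{equation}\label{eq-L0}
L_0=P(X_n)+t\sum_{i<n}A_i\partial_i,
\end{equation}
where each $A_i$ is a linear combination of $1,X_1,\dots,X_n$ with constant coefficients.
At a positive interior maximum of a function $g$,
\begin{equation}\label{eq-max}
|c(0)|\,g\le-L_0g.
\end{equation}

\begin{lemma}\label{lem-tangential}
If $L_0h=0$ and $|h|\le1$ in $B_1^+$, then $|D_{x'}h|\le C$ in $B_{1/2}^+$.
\end{lemma}

\begin{proof}
The interior estimate gives $t|Dh|+t^2|D^2h|\le C$ in $B^+_{3/4}$.
Take $\chi\in C_0^\infty(B_{3/4})$ with $\chi=1$ in $B_{1/2}$. Then,
$$L_0(\chi h)=2t^2a_{ij}(0)\partial_i\chi\,\partial_jh
+\big(t^2a_{ij}(0)\partial_{ij}\chi+tb_i(0)\partial_i\chi\big)h$$
has a gradient bounded by $C$. Hence, every tangential difference quotient $g$ of $\chi h$
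satisfies $|L_0g|\le C$ in $\{t>0\}$. Since $g$ is bounded and has a bounded support,
the function $\pm g-\delta t^{\underline\mu}$, for $\delta>0$, either is nonpositive or
attains a positive interior maximum. By \eqref{eq-max} and $L_0t^{\underline\mu}=0$,
it is at most $C$. Letting $\delta\to0$, we get $|g|\le C$.
\end{proof}

For $\sigma\in\mathbb R$ with $\sigma-\mu\notin\mathbb Z$, let $\mathcal H_\sigma$ be the
space of solutions of $L_0H=0$ of the form $H=t^\mu\phi$, where $\phi$ is a polynomial of
degree less than $\sigma-\mu$. Thus, $\mathcal H_\sigma=\{0\}$ if $\sigma<\mu$.
We call $H$ controlled if $\phi$ is. The constants below may depend on $\sigma$ and on
a lower bound for the distance from $\sigma-\mu$ to $\mathbb Z$.

\begin{lemma}\label{lem-homogeneous}
Let $\sigma-\mu\notin\mathbb Z$. If $L_0h=0$ and $|h|\le1$ in $B_1^+$, then
$|h-H|\le C|x|^\sigma$ in $B_1^+$ for some controlled $H\in\mathcal H_\sigma$.
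\end{lemma}

\begin{proof}
For $\sigma\le0$, take $H=0$. Let $\sigma>0$ and assume the result for $\sigma-1$.
It suffices to prove the estimate near the origin. By Lemma \ref{lem-tangential} and a
dilation, the induction hypothesis applies to $\partial_ih$ for $i<n$. Together with
\eqref{eq-schauder} for $L_0$, it gives
$$\partial_ih=H_i+O_1(|x|^{\sigma-1}),\qquad H_i\in\mathcal H_{\sigma-1}.$$
We integrate this from $(0,t)$ to $(x',t)$, and we also insert it in \eqref{eq-L0}.
Since $\sigma>0$, we obtain controlled polynomials $\phi_1$ and $\phi_2$ with
\begin{align*}
h(x',t)-h(0,t)&=t^\mu\phi_1(x)+O(|x|^\sigma),\\
P(X_n)h(0,t)&=t^{\mu+1}\phi_2(t)+O(t^\sigma).
\end{align*}
The second line is an Euler equation on a fixed interval $(0,t_0]$. It has a particular
solution $t^{\mu+1}\phi_3(t)+O(t^\sigma)$, with $\phi_3$ controlled. Indeed,
$P(\mu+i)\ne0$ for $i\ge1$; and, for $a=\mu$ or $\underline\mu$, the right inverse
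$g\mapsto t^a\int^t\theta^{-a-1}g(\theta)\,d\theta$ of $X_n-a$ preserves the bound
$O(t^\sigma)$, if we integrate from $0$ when $a<\sigma$ and from $t_0$ when $a>\sigma$.
The function $h(0,t)$ differs from this solution by $At^\mu+Bt^{\underline\mu}$.
Boundedness forces $B=0$, and evaluation at $t_0$ gives $|A|\le C$.

Therefore, $h=t^\mu\phi+O(|x|^\sigma)$ with $\phi$ controlled. Discard the terms of $\phi$
of degree above $\sigma-\mu$. If $d$ is the lowest remaining degree, the solutions
$r^{-\mu-d}h(rx)$ converge locally uniformly, as $r\to0$, to the lowest homogeneous part
of $t^\mu\phi$. Hence, this part is a solution. By subtracting it and repeating, we get
$t^\mu\phi\in\mathcal H_\sigma$.
\end{proof}

\begin{theorem}\label{thm-frozen}
Let $\sigma>0$ and $\sigma-\mu\notin\mathbb Z$. If $g\in C^2(B_1^+)$ satisfies $|g|\le1$
and $|L_0g|\le|x|^\sigma$, then $|g-H|\le C|x|^\sigma$ in $B_1^+$ for some controlled
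$H\in\mathcal H_\sigma$.
\end{theorem}

\begin{proof}
Let $r$ range over $\frac12,\frac14,\dots$. Solve $L_0h=0$ in $B_r\cap\{t>\delta\}$ with
$h=g$ on the boundary. By \eqref{eq-max}, $|g-h|\le Cr^\sigma$. Letting $\delta\to0$ along
a subsequence and using the interior estimate, we obtain $h_r$ with
$$L_0h_r=0,\quad|g-h_r|\le Cr^\sigma\quad\text{in }B_r^+.$$
This also holds for $h_1=0$. Choose $\sigma'>\sigma$ such that $[\sigma,\sigma']$ does not
meet $\mu+\mathbb Z$. Lemma \ref{lem-homogeneous}, rescaled to $B_r^+$, provides
$H_r\in\mathcal H_{\sigma'}=\mathcal H_\sigma$ such that
$$|h_r-h_{2r}-H_r|\le Cr^{\sigma-\sigma'}|x|^{\sigma'}\quad\text{in }B_r^+,$$
and the coefficient of $t^\mu x^\beta$ in $H_r$ is bounded by $Cr^{\sigma-\mu-|\beta|}$.
These last exponents are positive, so $H=\sum_rH_r$ converges and is controlled.
Given $x\in B_1^+$, take the dyadic number $\varrho$ with $\varrho/2\le|x|<\varrho$.
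At $x$,
$$g-H=(g-h_\varrho)+\sum_{r\ge\varrho}(h_r-h_{2r}-H_r)-\sum_{r<\varrho}H_r.$$
By summing geometric series, we bound each of the three terms by $C\varrho^\sigma$.
\end{proof}

\section{Expansions at a Boundary Point}\label{sec-point}

We first record the size of variable powers. Let $|\omega|_{C^s}\le C$ and $\omega(0)=\mu$.
For small $z=(y,r)$, we have $\|(\omega-\mu)\log t\|_{s,z}\le C|z|^\alpha|\log r|$, and the
exponential series gives $\|t^{\omega-\mu}\|_{s,z}\le Cr^{-C|z|^\alpha}$. Since $r\le|z|$,
we get, for any $\eta\in(0,\mu)$ and $j\ge0$,
\begin{equation}\label{eq-power}
t^\omega(\log t)^j=O_s(|x|^{\mu-\eta}).
\end{equation}
Apply this to the integrand in
$t^{\omega_1}-t^{\omega_0}
=(\omega_1-\omega_0)\int_0^1t^{\omega_0+\theta(\omega_1-\omega_0)}\log t\,d\theta$.
For the Taylor polynomial $\tilde m$ of $m$, we obtain, by \eqref{eq-taylor},
\begin{equation}\label{eq-exchange}
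t^{\tilde m}-t^\mu=O(|x|^{\mu+1-\eta}),\qquad t^m-t^{\tilde m}=O_s(|x|^s).
\end{equation}

Next, set $\ell=t\log t$. Let $\mathcal Q=\mathbb R[x',t,\ell]$, with every variable of
degree one, and let $\mathcal I$ be the ideal generated by $t$ and $\ell$. Since
$X_n\ell=\ell+t$, each $X_i$ preserves degrees and maps $\mathcal Q$ into $\mathcal I$.
Also,
\begin{equation}\label{eq-conjugation}
X_i(t^{\tilde m}q)=t^{\tilde m}\big(X_i+\delta_{in}\tilde m+\ell\,\partial_i\tilde m\big)q.
\end{equation}
Let $\tilde L$ be the operator with coefficients $\tilde a_{ij},\tilde b_i,\tilde c$.
By \eqref{eq-conjugation}, the identities
$$\tilde L(t^{\tilde m}q)=t^{\tilde m}Mq,\qquad L_0(t^\mu q)=t^\mu M_0q$$
define linear maps $M$ and $M_0$ of $\mathcal Q$, where $M_0$ preserves degrees and $M-M_0$
raises them. Set
$$\mathcal K=\{q\in\mathcal Q:\ \deg q\le J,\ Mq\text{ has no terms of degree}\le J\}.$$

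\begin{lemma}\label{lem-formal}
$\mathrm{(i)}$ There is a controlled polynomial $p(x)$ of degree at most $k$ with
$Lp-f=O_s(|x|^s)$.

$\mathrm{(ii)}$ If $q\in\mathcal K$ is controlled, then $L(t^{\tilde m}q)=O_s(|x|^s)$.

$\mathrm{(iii)}$ $\mathcal K\cap\mathcal I=\{0\}$. If $\phi$ is a controlled homogeneous
polynomial of degree $d\le J$ with $M_0\phi=0$, then there is a controlled
$\hat\phi\in\mathcal K$ such that $\hat\phi-\phi$ has only terms of degree greater than $d$.
\end{lemma}

\begin{proof}
Order the monomials of $\mathcal Q$ by increasing degree and, within each degree, by
increasing exponent of the variable $t$. By \eqref{eq-L0} and $X_n\ell=\ell+t$,
\begin{align*}
\tilde L(x'^\beta t^i)&=P(i)\,x'^\beta t^i+\text{later monomials},\\
M(x'^\beta t^i\ell^j)&=P(\mu+i+j)\,x'^\beta t^i\ell^j+\text{later monomials}.
\end{align*}

(i) Since $\mu$ is not an integer, $P(i)\ne0$ for $i\ge0$. Hence, we can solve the
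triangular system $\tilde Lp=\tilde f$ modulo terms of degree greater than $k$.
Now use \eqref{eq-taylor}.

(ii) We have $(L-\tilde L)(t^{\tilde m}q)=O_s(|x|^s)$ by \eqref{eq-taylor},
\eqref{eq-power}, and \eqref{eq-conjugation}. Also,
$t^{\tilde m}Mq=O_s(|x|^{\mu+J+1-\eta})$ by \eqref{eq-power}. By \eqref{eq-J}, this
exponent exceeds $s$ for small $\eta$.

(iii) We compute modulo terms of degree greater than $J$. By \eqref{eq-conjugation},
$$Mq\equiv\big(\tilde m(\tilde m-1)\tilde a_{nn}+\tilde m\tilde b_n+\tilde c\big)q
\pmod{\mathcal I}.$$
On $t=0$, the factor in parentheses is $O(|x'|^s)$, because $m$ is a characteristic
exponent at every boundary point. So its terms of degree at most $k$ are divisible by $t$.
As $J\le k$, the map $M$ sends $\mathcal Q$ into $\mathcal I$. Its restriction to
$\mathcal I$ is triangular, with diagonal entries $P(\mu+i+j)\ne0$, since $i+j\ge1$ there.
Hence, $M|_{\mathcal I}$ has a bounded inverse which does not lower degrees.
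In particular, $\mathcal K\cap\mathcal I=\{0\}$. Finally, take
$\hat\phi=\phi-(M|_{\mathcal I})^{-1}M\phi$, and note that $M\phi=(M-M_0)\phi$ has only
terms of degree greater than $d$.
\end{proof}

\begin{theorem}\label{thm-point}
There are a controlled polynomial $p(x)$ of degree at most $k$ and a controlled
$q\in\mathcal Q$ of degree at most $J$ such that
$$u=p+t^mq+O_s(|x|^s).$$
Moreover, $q=0$ if $q\in\mathcal I$.
\end{theorem}

\begin{proof}
Take $p$ from Lemma \ref{lem-formal}(i). For any controlled $q\in\mathcal K$, the function
$E=u-p-t^{\tilde m}q$ satisfies $LE=O_s(|x|^s)$. We show that $q$ can be chosen with
$E=O(|x|^\sigma)$, successively for $\sigma=0,\alpha,1+\alpha,\dots,s$.
For $\sigma=0$, take $q=0$.

Suppose $E=O(|x|^{\sigma_0})$, and let $\sigma$ follow $\sigma_0$ in this list.
By \eqref{eq-schauder}, $E=O_2(|x|^{\sigma_0})$. Since $\sigma-\sigma_0\le\min\{s,1\}$,
the functions $a_{ij},b_i,c$ differ from their values at the origin by
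$O(|x|^{\sigma-\sigma_0})$. Hence,
$$L_0E=LE+(L_0-L)E=O(|x|^\sigma).$$
Note that $\sigma-\mu\notin\mathbb Z$ by \eqref{eq-J}. After a dilation,
Theorem \ref{thm-frozen} gives $E=t^\mu\phi+O(|x|^\sigma)$ with a controlled
$t^\mu\phi\in\mathcal H_\sigma$. If $\phi=0$, we keep $q$. Otherwise, the bound
$t^\mu\phi=O(|x|^{\sigma_0})$ forces $\phi$ to be homogeneous, of the degree $d\le J$ with
$\mu+d<\sigma<\mu+d+1$. By \eqref{eq-power} and \eqref{eq-exchange} with $\eta$ small,
$$t^{\tilde m}\hat\phi-t^\mu\phi
=t^{\tilde m}(\hat\phi-\phi)+(t^{\tilde m}-t^\mu)\phi=O(|x|^\sigma).$$
We replace $q$ by $q+\hat\phi$, and the step is complete.

At the end, $E=O_s(|x|^s)$ by \eqref{eq-schauder}, and \eqref{eq-exchange} allows us to
replace $t^{\tilde m}$ by $t^m$. The last assertion holds since
$\mathcal K\cap\mathcal I=\{0\}$.
\end{proof}

\section{Finite Differentiability}\label{sec-finite}

We now join the expansions at different points, with the help of the two calculus
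lemmas in Section \ref{sec-appendix}.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
{\it Step 1. The local decomposition.}
Apply Theorem \ref{thm-point} at each boundary point $(y,0)$ near the origin, and denote
the results by $p_y$ and $q_y$. Tangential translations preserve $\mathcal I$ and the bounds
on degrees. Write
$$q_y=\sum_{j=0}^Jq_{y,j}(x)(\log t)^j.$$
Then, $q_{y,j}$ is a controlled polynomial of degree at most $J$, divisible by $t^j$.
Let $\{\psi_\iota\}$ be Whitney's partition of unity, with $z_\iota=(y_\iota,r_\iota)$.
Near the origin, define
$$w_j=t^N\sum_\iota\psi_\iota\,q_{y_\iota,j},\qquad
v=u-\sum_{j=0}^Jw_jt^\gamma(\log t)^j.$$

Fix a small $z=(y,r)$. If $W_{z_\iota}$ meets $W_z$, then $|y_\iota-y|\le2r$.
By Theorem \ref{thm-point} at $(y,0)$ and at $(y_\iota,0)$,
$$\|u-p_y-t^mq_y\|_{s,z}+\|u-p_{y_\iota}-t^mq_{y_\iota}\|_{s,z}\le Cr^s.$$
Apply Lemma \ref{lem-separation} to the difference of these two functions. This gives
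$$\|p_{y_\iota}-p_y\|_{s,z}\le Cr^s,\qquad
\|q_{y_\iota,j}-q_{y,j}\|_{s,z}\le Cr^{s-m(y,0)}|\log r|^J.$$
Since $\sum\psi_\iota=1$, we have
\begin{align*}
v-p_y&=\sum_\iota\psi_\iota\big[(u-p_{y_\iota}-t^mq_{y_\iota})+(p_{y_\iota}-p_y)\big],\\
w_j-t^Nq_{y,j}&=t^N\sum_\iota\psi_\iota\,(q_{y_\iota,j}-q_{y,j}).
\end{align*}
Recall that $N+s-m=k_*+\epsilon_*$ on the boundary and $\epsilon<\epsilon_*$. Therefore,
\begin{equation}\label{eq-glued}
\|v-p_y\|_{s,z}\le Cr^s,\qquad\|w_j-t^Nq_{y,j}\|_{s,z}\le Cr^{k_*+\epsilon}.
\end{equation}
The polynomials $p_y$ and $t^Nq_{y,j}$ have degrees at most $k$ and $k_*$, respectively.
By Lemma \ref{lem-holder}, $|v|_{C^s}+\sum_j|w_j|_{C^{k_*+\epsilon}}\le C$ in a closed
half-ball. Neither the functions nor the half-ball depend on $\epsilon$.

{\it Step 2. Boundary values.}
By \eqref{eq-glued}, the derivatives of $w_j-t^Nq_{y,j}$ of order at most $k_*$ at $(y,r)$
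tend to zero with $r$. Hence, $t^Nq_{y,j}$ is the Taylor polynomial of $w_j$ of degree $k_*$
at $(y,0)$. It is divisible by $t^{N+j}$, so all derivatives of $w_j$ of order less than
$N+j$ vanish on the boundary. Since $\partial_\nu t=1$, we also have
$\partial_\nu^Nw_0=\partial_t^Nw_0$ there.

The Taylor polynomial of $\partial_t^Nw_0(\cdot,0)$ of degree $J$ at $y$ is
$N!\,q_{y,0}(x',0)$. Thus, if $\partial_\nu^Nw_0$ vanishes on the boundary near the origin,
then $q_y\in\mathcal I$, and hence $q_y=0$, for all small $y$. In this case, $u=v\in C^s$
near the origin.

{\it Step 3. The decomposition in $\Omega\cap B_R(x_0)$.}
Near an interior point, take $v=u$ and $w_j=0$, and use the interior estimate.
The factors $\rho^\gamma(\log\rho)^j$ are the same in all charts. Hence, a smooth locally
finite partition of unity combines the local decompositions into \eqref{eq-decomposition},
with the same regularity and orders of vanishing. Finitely many charts in $B_{3R/4}(x_0)$
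cover $\bar\Omega\cap\bar B_{R/2}(x_0)$, and the estimate follows.

Finally, let $x\in\Gamma$. For any decomposition with these properties near $x$,
Taylor's formula gives, as $\theta\to0^+$,
\begin{equation}\label{eq-leading}
u(x+\theta\nu)=\pi(\theta)+\frac1{N!}\partial_\nu^Nw_0(x)\,\theta^{m(x)}+o(\theta^{m(x)}),
\end{equation}
where $\pi$ is a polynomial of degree at most $N$. So $\partial_\nu^Nw_0|_\Gamma$ is
determined by $u$. If it vanishes for \eqref{eq-decomposition}, then it vanishes for each
local decomposition, and $u\in C^s$ by Step 2.
\end{proof}

If $\gamma$ is constant, then $\ell$ does not occur in \eqref{eq-conjugation}, and we can
replace $\mathcal Q$ by $\mathbb R[x]$. The proof then gives $w_j=0$ for $j\ge1$, as in
\cite[Theorem 2.2]{HX}.

\section{Infinite Differentiability}\label{sec-smooth}

The smooth case follows from Theorem \ref{thm-finite} by Borel's summation.

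\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Fix a boundary chart $\bar B_\delta^+$ on which $\gamma>0$. It lies in $B_r(x_0)$ for some
$r<R$. Take $\alpha<1$ with $\gamma<\alpha$ on $\partial\Omega\cap\bar B_r(x_0)$.
For every $k\ge N$, Theorem \ref{thm-finite} in $B_r(x_0)$ gives a decomposition with
$k_*=k$, whose factors we denote by $v^k$ and $w_j^k$. Set
$$c_{i,j}(x')=\frac1{i!}\partial_t^iw_j^k(x',0)\quad\text{for }N+j\le i\le k.$$
For fixed $x'$, Taylor's formula shows that
$$u-\sum_{N+j\le i\le k}c_{i,j}t^{i+\gamma}(\log t)^j$$
is a polynomial in $t$ up to an error $o(t^{k+\gamma})$. The functions $t^i$ and
$t^{i+\gamma}(\log t)^j$ have mutually different orders of magnitude as $t\to0$.
Hence, $c_{i,j}$ does not depend on $k$. As it is $C^{k-i}$ for all large $k$, it is smooth.

Take $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ near $0$. For $i\ge N+j$, set
$$T_{i,j}=c_{i,j}\,\chi(t/\delta_i)\,t^{i-N-j},\qquad
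U_{i,j}=T_{i,j}\,t^{m+j}(\log t)^j.$$
Consider the derivatives of $T_{i,j}$ of order less than $i-N-j$ and those of $U_{i,j}$ of
order at most $i$. They vanish for $t\ge\delta_i$ and are bounded by a constant times a
positive power of $t$, uniformly in $\delta_i$. Choose $\delta_i$ so small that they are all
bounded by $2^{-i}$, for $0\le j\le i-N$. Then, $w_j=\sum_{i\ge N+j}T_{i,j}$ is smooth in
$\bar B_\delta^+$, and
\begin{equation}\label{eq-tail}
\sum_{i>k}\sum_{j=0}^{i-N}|U_{i,j}|_{C^k(\bar B_\delta^+)}<\infty\quad\text{for every }k\ge N.
\end{equation}
In particular, $\sum_jw_jt^{m+j}(\log t)^j=\sum_{i,j}U_{i,j}$ converges absolutely and
uniformly. Its part with $j>k-N$ converges absolutely in $C^k$, since $i>k$ in this part.

It remains to show that $v=u-\sum_{i,j}U_{i,j}$ is smooth. For every $k\ge N$,
$$v=v^k+\sum_{j=0}^{k-N}g_jt^\gamma(\log t)^j-\sum_{i>k}\sum_{j=0}^{i-N}U_{i,j},
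\qquad g_j=w_j^k-\sum_{i=N+j}^kc_{i,j}\chi(t/\delta_i)t^i.$$
The function $g_j$ is $C^k$, and $\partial_t^lg_j=0$ on $t=0$ for $l\le k$.
Thus, $D^lg_j=O(t^{k-l})$, and the derivatives of $g_jt^\gamma(\log t)^j$ of order at most
$k$ tend to zero uniformly as $t\to0$. With \eqref{eq-tail}, this gives
$v\in C^k(\bar B_\delta^+)$.

We combine the charts by a partition of unity as before; this preserves the convergence
properties. In each chart, the boundary value $w_0=c_{N,0}$ is the coefficient of
$\theta^{m(x)}$ in \eqref{eq-leading}. Hence, the same is true of the combined $w_0$.
If it vanishes on $\Gamma$, the last assertion of Theorem \ref{thm-finite} gives
$u\in C^k(\bar\Omega\cap B_r(x_0))$ for all $k$ and all $r<R$.
\end{proof}

\section{Appendix A: Two Calculus Lemmas}\label{sec-appendix}

We keep the notation of Section \ref{sec-flat}. The equation plays no role here.
The first lemma separates the two parts of an expansion.

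\begin{lemma}\label{lem-separation}
Let $p,q_0,\dots,q_J$ be polynomials in $x$ of degree at most $k$, and let
$q=\sum_jq_j(\log t)^j$. Then, for $z=(y,r)\in B^+_{1/C}$,
$$\|p\|_{s,z}+r^{m(y,0)}|\log r|^{-J}\sum_{j=0}^J\|q_j\|_{s,z}\le C\|p+t^mq\|_{0,z}.$$
\end{lemma}

\begin{proof}
Set $\mu=m(y,0)$ and $\xi=(x'-y,t)/r$, so that $W_z$ becomes $B_{1/2}(e_n)$.
By $\log t=\log r+\log\xi_n$, we can write $r^\mu q=\sum_jq_j^*(\xi)(\log\xi_n)^j$
with polynomials $q_j^*$. Then,
$$p+t^mq=p+t^{m-\mu}\sum_{j=0}^Jq_j^*\,\xi_n^\mu(\log\xi_n)^j.$$
Let $A$ be the largest absolute value of a coefficient of $p,q_0^*,\dots,q_J^*$, as
polynomials in $\xi$. Since $\mu\notin\mathbb Z$, the finitely many functions $\xi^\beta$ and
$\xi^\beta\xi_n^\mu(\log\xi_n)^j$ are linearly independent on $B_{1/2}(e_n)$.
If $t^{m-\mu}$ is replaced by $1$, the maximum norm of the right-hand side is therefore at
least $A/C$. By compactness, $C$ is uniform for $\mu$ in a compact subset of $(N,N+1)$.
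The replacement causes an error of at most $CAr^\alpha|\log r|$. Hence,
$A\le C\|p+t^mq\|_{0,z}$ for small $r$. This bounds $p$. Substituting
$\log\xi_n=\log t-\log r$, we also get $r^\mu\|q_j\|_{s,z}\le CA|\log r|^J$.
\end{proof}

\begin{lemma}\label{lem-holder}
Let $\tau>0$ be a non-integer and $\delta\le1$. Suppose that, for each
$z=(y,r)\in B^+_{5\delta}$, there is a controlled polynomial $p$ of degree at most $[\tau]$
with $\|g-p\|_{\tau,z}\le Cr^\tau$. Then, $|g|_{C^\tau(\bar B_\delta^+)}\le C$.
\end{lemma}

\begin{proof}
Set $l=[\tau]$. The derivatives of $g$ of order at most $l$ are bounded, and
$[D^lg]_{C^{\tau-l}(\bar W_z)}\le C$ for every $z$, since $D^lp$ is constant.
Let $x,\bar x\in B_\delta^+$ and $d=|x-\bar x|$. The points $x+2de_n$ and $\bar x+2de_n$
both lie in $W_{x+2de_n}$. Cut the segment from $x=(x',t)$ to $x+2de_n$ at the heights
$(3/2)^it$. Each piece lies in one ball $\bar W_z$. The lengths of the pieces are at most
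$2d$ and, except for the last one, form a geometric sequence. Do the same for $\bar x$.
Adding the oscillations along this path, we get $|D^lg(x)-D^lg(\bar x)|\le Cd^{\tau-l}$.
\end{proof}

\end{document}
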